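\documentclass[a4paper, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\IXC}{I^n_{X/C}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
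\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\title[Degenerations of Hilbert schemes are dlt]{A short proof of the dlt
property for degenerations of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Geometric Invariant Theory, degeneration, Hilbert scheme, dlt model,
dual complex}

\subjclass[2010]{Primary: 14D06; Secondary: 14C05, 14L24, 14E30}

\begin{abstract}
To a strict simple degeneration $X\to C$, Gulbrandsen, Halle and Hulek attached
a degeneration $\IXC\to C$ of the Hilbert schemes of $n$ points on its fibres.
Together with Zhang they proved that, for curves and surfaces, this is a dlt
model whose dual complex is the $n$-th symmetric product of the dual graph of
$X_0$. We give short proofs of both theorems. The dlt property is checked one
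point at a time, starting from the observation that a nontrivial symmetry of a
stable subscheme moves a point of its support, and hence acts nontrivially on
the tangent space to the Hilbert scheme. No description of strata or of log
canonical centres is needed. The dual complex is found by sorting $n$ points on
the dual graph by height.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The Hilbert scheme of $n$ points on a smooth curve or surface is smooth, but
the relative Hilbert scheme of a degenerating family $X\to C$ is in general
singular and hard to control. Suppose that $X\to C$ is a \emph{strict simple
degeneration}, that is, a semi-stable family whose special fibre has smooth
components and no triple points. For such families Gulbrandsen, Halle and Hulek
\cite{GHH} found a better model $\IXC\to C$. It is the quotient, by an
$n$-dimensional torus, of the GIT stable locus $\cH$ in the relative Hilbert
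scheme of Li's expanded degeneration $X[n]\to C[n]$.

The singularities of this model and the combinatorics of its special fibre were
determined by Gulbrandsen, Halle, Hulek and Zhang in \cite{GHHZ}. Our aim is to
reach their results by a more direct route. We start from the same two inputs,
namely the construction and stability criterion of \cite{GHH} and Fogarty's
theorems \cite{Fog}. No result of \cite{GHHZ} is assumed.

\subsection{The main results}\label{sec:intro-mainresults}

Let $Y$ be a normal $\QQ$-factorial variety with a reduced divisor $B$. Recall
that $(Y,B)$ is \emph{divisorial log terminal} (dlt) if every prime divisor $E$
over $Y$ has discrepancy $a(E,Y,B)\geqslant -1$, with strict inequality when
the centre of $E$ misses the locus where $(Y,B)$ has simple normal crossings
(snc); see \cite[Section 2.3]{KM}. A family $Y\to C$ which is smooth away from
$0\in C$ is a \emph{dlt model} if $(Y,(Y_0)_{\mathrm{red}})$ is dlt.

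In the statements below, $X\to C$ is a projective strict simple degeneration
with bipartite dual graph $\Gamma$. These are the hypotheses under which $\IXC$
is defined. The main theorem is \cite[Theorem 1.1]{GHHZ}.

\begin{theorem}\label{thm:dlt}
If the fibres of $X\to C$ have dimension at most $2$, then $\IXC\to C$ is a dlt
model, with normal $\QQ$-factorial total space and reduced special fibre.
\end{theorem}

The stable locus $\cH$ is smooth and its special fibre is snc, so the whole
difficulty comes from the finite stabilizers. It is a real one: the quotient of
$(\Aff^2,\{t_1t_2=0\})$ by $\pm1$ is not dlt. In \cite{GHHZ} it is overcome by
describing all strata of the special fibre, finding a point with trivial
stabilizer on each of them, following log canonical centres through Luna's
\'etale slices, and comparing codimensions.

We replace this by a remark on tangent spaces. The tangent space to the Hilbert
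scheme at $Z$ has one nonzero summand for each point in the support of $Z$. A
nontrivial element of the stabilizer permutes these summands nontrivially, so
the stabilizer acts faithfully (Lemma \ref{lem:faithful}). After diagonalizing,
this says that the action is free away from coordinate hyperplanes which are
\emph{transverse} to the special fibre. A single logarithmic volume form then
bounds all discrepancies at once.

The second theorem is \cite[Theorem 1.3]{GHHZ}.

\begin{theorem}\label{thm:dual}
Under the same hypothesis there is an isomorphism of $\Delta$-complexes
$\mathcal{D}((\IXC)_0)\cong\Sym^n(\Gamma)$, where $\mathcal{D}$ denotes the
dual complex.
\end{theorem}

The original proof builds two further GIT quotients, from the $n$-fold product
and the symmetric product of $X[n]$, computes how strata specialize along
formal arcs, and compares three dual complexes. We work on $\cH$ alone. We
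restate stability as the existence of a suitable numbering of the $n$ points
(Corollary \ref{cor:numbering}). On the graph, this numbering corresponds to
sorting $n$ points by height. One numbering serves for all strata through a
given point, so the face relations need no separate computation.

For completeness we also deduce \cite[Corollary 1.2]{GHHZ}. A projective
$\QQ$-factorial dlt model $Y\to C$ is \emph{good minimal} if
$K_Y+(Y_0)_{\mathrm{red}}$ is semi-ample over $C$.

\begin{corollary}\label{cor:minimal}
If $X\to C$ is a good minimal model of relative dimension $2$, then
$\IXC\to C$ is a good minimal model.
\end{corollary}

The restriction to surfaces is necessary here, see Remark \ref{rem:curves}.

\subsection{Related work}

All three statements are due to \cite{GHHZ}, which is the closest earlier work.
We keep its plan of descending information from $\cH$. Lemma \ref{lem:strata}
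and the product of Hilbert schemes in Proposition \ref{prop:types} correspond
to results in \cite[Sections 5.1 and 4.3]{GHHZ}. A description of the cells of
$\Sym^n(\Gamma)$ equivalent to ours is given in \cite[Section 6.5]{GHHZ}. The
proof of Corollary \ref{cor:minimal} is a shortened form of the codimension two
argument in \cite[Section 5.2]{GHHZ}.

Two of our tools are standard. Lemma \ref{lem:slice} is the elementary form
which Luna's slice theorem \cite{Luna} takes for a torus, and the use of a
logarithmic volume form comes from the usual proof that toric pairs are log
canonical. We include both arguments. Abelian quotients of snc pairs are
studied in general in \cite[Section 5]{dFKX}, and a dlt criterion for finite
quotients of toric varieties, proved by locating log canonical centres, appears
in \cite[Lemma 4.4]{BFGKNU}.

Nagai \cite{Nag1, Nag2} gave a second construction of $\IXC$, by toric methods.
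Brown and Mazzon \cite{BM} computed the essential skeleton of the Hilbert
scheme of a degenerating $K3$ surface, up to PL homeomorphism, without using an
explicit model. Reading strata as configurations of points on $\Gamma$ is the
tropical point of view familiar from logarithmic Hilbert schemes
\cite{MR, KH1}. More recent papers treat degenerations with triple points
\cite{Tsc, ST} and generalized Kummer varieties \cite{HHZ, KH2}.

\subsection{Organization of the paper}

Section \ref{sec:GIT} recalls the construction of $\IXC$ and restates the
stability criterion. Theorem \ref{thm:dlt} and Corollary \ref{cor:minimal} are
proved in Section \ref{sec:dlt}. Theorem \ref{thm:dual} is proved in Section
\ref{sec:dual}, which is independent of Section \ref{sec:dlt}.

\subsection{Convention}

The ground field $\kk$ is algebraically closed of characteristic $0$, and
points are closed points unless they are called generic. We write
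$[n]=\{1,\dots,n\}$. As in \cite{GHHZ}, relative dimension at most $2$ means
relative dimension $d\in\{1,2\}$.


\section{Review of the GIT construction}\label{sec:GIT}

Let $0\in C$ be a smooth connected pointed curve, with an \'etale map
$t\colon C\to\Aff^1$ such that $t^{-1}(0)=\{0\}$. In particular $C$ is affine.

\begin{definition}
A flat morphism $f\colon X\to C$ is a \emph{strict simple degeneration} if $X$
is smooth, $f$ is smooth over $C\setminus\{0\}$, and $X_0=f^{-1}(0)$ is a
reduced snc divisor without triple points.
\end{definition}

We assume that $f$ is projective of relative dimension $d\in\{1,2\}$ and that
the dual graph $\Gamma$ of $X_0$ is bipartite. Thus $X_0=Y^+\cup Y^-$, where
each of $Y^+$ and $Y^-$ is a disjoint union of components of $X_0$. The
vertices of $\Gamma$ are the connected components of $Y^+$ and of $Y^-$. The
edges are the connected components of $D=Y^+\cap Y^-$, and we orient them from
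$Y^+$ to $Y^-$.

Put $C[n]=C\times_{\Aff^1}\Aff^{n+1}$, where $t=t_1\cdots t_{n+1}$, and let
$$ G=G[n]=\{\sigma\in\Gm^{n+1}\mid\sigma_1\cdots\sigma_{n+1}=1\} $$
act on $C[n]$ by $t_i\mapsto\sigma_it_i$. The characters
$\tau_j=\sigma_1\cdots\sigma_j$, $j\in[n]$, identify $G$ with $\Gm^n$. The
expanded degeneration $X[n]\to C[n]$ of Li \cite{Li} is a flat, projective,
$G$-equivariant family with a $G$-invariant map $g\colon X[n]\to X$. Its local
equations are given in \cite[Proposition 1.7]{GHH}. Locally on $X$ write
$t=xy$, where $y$ is an equation for $Y^+$ and $x$ is an equation for $Y^-$.
Then $X[n]$ is cut out of $(X\times_CC[n])\times(\PP^1)^n$ by
\begin{equation}\label{eq:li}
u_iv_{i-1}=t_i\,u_{i-1}v_i,\qquad i\in[n+1],
\end{equation}
where $(u_j:v_j)$ are coordinates on the $j$-th copy of $\PP^1$, and
$(u_0,v_0)=(1,x)$, $(u_{n+1},v_{n+1})=(y,1)$. The torus multiplies
$\rho_j=u_j/v_j$ by $\tau_j$.

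A different choice of $x$ and $y$ changes $\rho_j$ by a unit, so
$$ S^j=\{\rho_j\neq0,\infty\}\subset X[n],\qquad j\in[n], $$
is a well-defined open subset. On $S^j$ the equations \eqref{eq:li} determine
the other $\rho_k$:
\begin{equation}\label{eq:rho}
\rho_k=\rho_j\,t_{j+1}\cdots t_k\quad(k>j),\qquad
\rho_k^{-1}=\rho_j^{-1}\,t_{k+1}\cdots t_j\quad(k<j).
\end{equation}
After eliminating these we are left with
\begin{equation}\label{eq:Sj}
x\rho_j=t_1\cdots t_j,\qquad y=\rho_j\,t_{j+1}\cdots t_{n+1}.
\end{equation}

For a non-empty subset $A\subset[n+1]$, let $C[n]_A\cong\Aff^{n+1-|A|}$ be the
locus where $t_a=0$ for all $a\in A$, and let $U_A\subset C[n]_A$ be the dense
open subset where no other $t_i$ vanishes. For a scheme over $C[n]$, a
subscript $A$ denotes its restriction to $C[n]_A$, and a subscript $q$ its
fibre over $q$. We divide $[n]$ into \emph{$A$-blocks}: two indices $j<k$ lie
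in the same block if no $a\in A$ satisfies $j<a\leqslant k$. Finally we set
$$
F^j_A=\begin{cases}
Y^+ & \text{if } j<\min A,\\
D & \text{if } \min A\leqslant j<\max A,\\
Y^- & \text{if } \max A\leqslant j,
\end{cases}
$$
which depends only on the $A$-block of $j$.

\begin{lemma}\label{lem:Sj}
Let $q\in C[n]_A$.
\begin{enumerate}
\item[\rm(i)] We have $g(S^j_q)\subset F^j_A$. If $j$ and $k$ lie in different
$A$-blocks, then $S^j_q\cap S^k_q=\varnothing$.
\item[\rm(ii)] If $q\in U_A$, then $S^j_q$ depends only on the $A$-block of
$j$. Via $g$ it is isomorphic to $Y^\pm\setminus D$ if $F^j_A=Y^\pm$, and it is
a $\Gm$-torsor over $D$ if $F^j_A=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute the coordinates of $q$ into the equations. The comparisons between
$S^j_q$ and $S^k_q$ are read off from \eqref{eq:rho}, and the assertions about
$g$ from \eqref{eq:Sj}.
\end{proof}

Let $A=\{a_1<\dots<a_r\}$ and put $a_0=1$, $a_{r+1}=n+1$. For $q\in U_A$ the
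fibre $X[n]_q$ is a chain $\Delta_0\cup\dots\cup\Delta_r$, in which
$\Delta_0=Y^+$, $\Delta_r=Y^-$, and each remaining $\Delta_l$ is a
$\PP^1$-bundle over $D$ with fibre coordinate $\rho_{a_l}$. For the
linearization on $\Hilb^n(X[n]/C[n])$ constructed in \cite{GHH}, stability is
described as follows.

\begin{theorem}[{\cite[Theorem 2.10]{GHH}}]\label{thm:GHH}
Semi-stability and stability coincide. If $t(q)\neq0$, then every subscheme
$Z\subset X[n]_q$ of length $n$ is stable. If $q\in U_A$, then $Z$ is stable
precisely when it lies in the smooth locus of $X[n]_q$ and has length
$a_{l+1}-a_l$ on $\Delta_l$ for $0\leqslant l\leqslant r$.
\end{theorem}

\begin{corollary}\label{cor:numbering}
A subscheme $Z\subset X[n]_q$ of length $n$ is stable if and only if its
underlying cycle can be written as
\begin{equation}\label{eq:numbering}
z_1+\dots+z_n\qquad\text{with } z_j\in S^j_q \text{ for all } j\in[n].
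\end{equation}
\end{corollary}

\begin{proof}
If $t(q)\neq0$, then each $S^j_q$ is the whole fibre. If $q\in U_A$, then
$S^j_q$ is the intersection of $\Delta_l$ with the smooth locus of the fibre
for exactly $a_{l+1}-a_l$ values of $j$, namely for $a_l\leqslant j<a_{l+1}$.
\end{proof}

Let $\cH$ be the stable locus. By definition $\IXC=\cH/G$. It is projective
over $C$ and agrees with $\Hilb^n(X/C)$ over $C\setminus\{0\}$ \cite{GHH}.
Since all points of $\cH$ are stable, the stabilizers are finite and
$$ \pi\colon\cH\to\IXC $$
is an affine morphism and a geometric quotient \cite[Theorem 1.10]{GIT}.

We use two classical facts, both valid for $d\leqslant2$ \cite{Fog}. The
relative Hilbert scheme of $m$ points of a smooth quasi-projective morphism of
relative dimension $d$ is smooth of relative dimension $dm$. The Hilbert scheme
of $m$ points on an irreducible smooth quasi-projective variety of dimension
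$d$ is irreducible. The first fact and Theorem \ref{thm:GHH} show that
$$ \varphi\colon\cH\to C[n] $$
is smooth.


\section{The DLT structure}\label{sec:dlt}

\subsection{DLT models}

Fix a point $P=[Z]\in\cH$. Let $q=\varphi(P)$, and let $G_P\subset G$ be the
stabilizer of $P$, a finite abelian group.

\subsubsection{}
Apart from the smoothness of $\varphi$, the following is all we need to know
about Hilbert schemes.

\begin{lemma}\label{lem:faithful}
The group $G_P$ acts faithfully on the tangent space $T_P\cH_q$ to the fibre
of $\varphi$.
\end{lemma}

\begin{proof}
This tangent space is
$$ \Hom(\cI_Z,\cO_Z)=\bigoplus_{z\in\Supp Z}N_z,\qquad
N_z=\Hom(\cI_{Z,z},\cO_{Z,z}). $$
Each $N_z$ is nonzero, as its dimension is $d$ times the length of $Z$ at $z$,
and $\sigma\in G_P$ maps $N_z$ onto $N_{\sigma z}$. If $\sigma\neq1$, then
$\tau_j(\sigma)\neq1$ for some $j$. By Corollary \ref{cor:numbering} there is a
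point $z\in\Supp Z$ with $\rho_j(z)\neq0,\infty$. As $\sigma$ multiplies
$\rho_j$ by $\tau_j(\sigma)$, we have $\sigma z\neq z$. So $\sigma$ moves the
summand $N_z$.
\end{proof}

\subsubsection{}
Since $G$ is a torus, slices exist already in the Zariski topology.

\begin{lemma}\label{lem:slice}
There is a smooth, affine, $G_P$-invariant locally closed subscheme
$W\subset\cH$ through $P$, such that $W/G_P\to\IXC$ is an open immersion and
$T_P\cH=T_PW\oplus T_P(G\cdot P)$.
\end{lemma}

\begin{proof}
Let $U$ be the preimage of an affine neighbourhood of $\pi(P)$. The orbit
$G\cdot P\cong G/G_P$ is closed in the affine scheme $U$, so the restriction
map $\cO(U)\to\cO(G/G_P)$ is surjective on each weight space. Lift a basis of
the characters of the torus $G/G_P$ to functions of the same weights, and
replace $U$ by the open set where none of them vanishes. They then define an
equivariant map $\psi\colon U\to G/G_P$ with $\psi(P)=1$.

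Let $W=\psi^{-1}(1)$. The action map $G\times W\to U$ is the base change of
$G\to G/G_P$ along $\psi$, so it is an \'etale $G_P$-torsor. This gives the
smoothness of $W$ and the decomposition of $T_P\cH$. It also gives
$\cO(U)^G=\cO(W)^{G_P}$, so that $W/G_P$ is the open subset $\pi(U)$ of $\IXC$.
\end{proof}

\subsubsection{}
These two lemmas suffice for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:dlt}]
The family $\IXC\to C$ is smooth over $C\setminus\{0\}$, and the remaining
assertions are Zariski local on $\IXC$. We prove them near $\pi(P)$, using the
quotient map $p\colon W\to V=W/G_P$ from Lemma \ref{lem:slice}. We may replace
$W$ by any $G_P$-invariant affine neighbourhood of $P$, and we take it to be
connected. Put $m=|G_P|$, and let $W_0$ and $V_0$ be the divisors of $t$ on $W$
and $V$.

\textsc{Step 1.} We choose coordinates and find an open set on which $G_P$ acts
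freely.

Let $A=\{a\mid t_a(P)=0\}$, which may be empty. The differentials $dt_a$,
$a\in A$, are linearly independent on $T_P\cH$, as $\varphi$ is smooth. They
vanish on $T_P(G\cdot P)$, so they are independent on $T_PW$. The $t_a$ are
eigenfunctions for the finite abelian group $G_P$, and we complete them by
further eigenfunctions $w_1,\dots,w_s$ to a system of local coordinates on $W$
at $P$. After shrinking $W$, these coordinates define an \'etale map to affine
space, and $t$ is a unit times $\prod_{a\in A}t_a$.

We claim that $G_P$ acts freely on $W^\circ=\{w_1\cdots w_s\neq0\}$. Suppose
that $\sigma\in G_P$ fixes a point of $W^\circ$. Then its eigenvalue on each
$w_i$ is $1$, so it acts trivially on the subspace $L\subset T_PW$ where all
$dt_a$, $a\in A$, vanish. It also acts trivially on $T_P(G\cdot P)$, since $G$
is commutative. But $L\oplus T_P(G\cdot P)$ is the common kernel of these
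$dt_a$ in $T_P\cH$, and so it contains $T_P\cH_q$. Hence $\sigma=1$ by Lemma
\ref{lem:faithful}.

\textsc{Step 2.} We pass to the quotient.

As a finite quotient of a smooth variety, $V$ is normal. It is $\QQ$-factorial
at $\pi(P)$: if $F$ is a prime divisor on $V$ and $h$ is an equation for $p^*F$
at $P$, then $\prod_{\sigma\in G_P}\sigma^*h$ is a local equation for $mF$. The
divisor $V_0$ is reduced, because $\cO(V)/(t)$ is a subring of the reduced ring
$\cO(W)/(t)$.

Let $R\subset V$ be the reduced divisor on which $(w_1\cdots w_s)^m$ vanishes.
It has no component in common with $V_0$, since this is true of their preimages
in $W$. By Step 1, the map $W^\circ\to V\setminus R$ is \'etale. Each divisor
$\{t_a=0\}$ in $W^\circ$ is $G_P$-invariant, so it is the pullback of a divisor
on $V\setminus R$. These divisors are smooth and meet transversally, because
their pullbacks do. Thus $(V,V_0)$ is snc outside $R$.

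\textsc{Step 3.} We bound the discrepancies.

The $m$-th powers $y_1,\dots,y_N$ of the coordinates $t_a$ and $w_i$ are
functions on $V$. Consider the rational top form
$$ \omega=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_N}{y_N}. $$
For every prime divisor $E$ on or over $V$ we have
\begin{equation}\label{eq:logpole}
\ord_E(\omega)\geqslant-1.
\end{equation}
Indeed, if $e$ is a uniformizer at the generic point of $E$, then each
$dy_i/y_i$ is the sum of a regular form and an integer multiple of $de/e$.

The pullback $p^*\omega$ is a nonzero constant times
$\bigwedge_a dt_a/t_a\wedge\bigwedge_i dw_i/w_i$. Since $p$ is \'etale over
$V\setminus R$, the form $\omega$ has no zeros or poles outside $V_0\cup R$. It
has a pole along every component of $V_0+R$, because $p^*\omega$ has a pole
along its preimage, and this pole is simple by \eqref{eq:logpole}. Taking
$K_V=\divisor(\omega)$, we therefore have $K_V+V_0=-R$. By the definition of
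discrepancies,
$$ a(E,V,V_0)=\ord_E(\omega)+\ord_E(R)\geqslant-1+\ord_E(R). $$
The divisor $R$ is effective and $\QQ$-Cartier. Hence $\ord_E(R)\geqslant0$,
with strict inequality if the centre of $E$ lies in $R$. As $(V,V_0)$ is snc
outside $R$, this proves that it is dlt.
\end{proof}

\subsection{Minimal models}

We recall one more classical fact. Let $M\to C$ be a smooth quasi-projective
family of surfaces and let $\eta$ be a relative $m$-canonical form on $M$. The
symmetric form $\eta^{\boxtimes n}$ induces a relative $m$-canonical form
$\eta^{[n]}$ on $\Hilb^n(M/C)$, which vanishes exactly at the subschemes
meeting the zero locus of $\eta$. This is the crepancy of the Hilbert--Chow
morphism \cite[Section 6]{Bea}. It holds in families because $M\to C$ is
\'etale locally a product.

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
Write $I=\IXC$. The curve $C$ is affine with trivial canonical bundle, and the
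special fibres of $X$ and $I$ are reduced principal divisors. By the hypothesis
and Theorem \ref{thm:dlt} we can choose $m>0$ such that $mK_X$ is globally
generated and $mK_I$ is Cartier. It suffices to show that $mK_I$ is globally
generated.

For $a\in[n+1]$, embed $C$ in $C[n]$ by setting $t_i=1$ for all $i\neq a$. By
\eqref{eq:li}, the family $X[n]$ restricts to $X$ over this curve. The action
identifies $G\times C$ with the open set where $t_i\neq0$ for all $i\neq a$.
Hence $Z\mapsto g(Z)$ identifies the corresponding open subset of $I$ with an
open subset of $\Hilb^n((X\setminus D)/C)$. Let $I^\circ$ be the union of these
$n+1$ open subsets. Its complement is the image of the locus in $\cH$ where two
of the $t_i$ vanish, and so has codimension at least $2$.

Given $[Z]\in\cH$, choose a section $\eta$ of $mK_X$ with no zero on the finite
set $g(\Supp Z)$. Then $\eta^{[n]}$ gives a section of $mK_I$ over $I^\circ$,
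which extends to $I$ by normality. Its zero locus is a divisor, hence is the
closure of its intersection with $I^\circ$. It therefore lies in the closed set
of those $\pi([Z'])$ for which $\eta$ has a zero on $g(\Supp Z')$. This set
does not contain $\pi([Z])$.
\end{proof}

\begin{remark}\label{rem:curves}
The corollary fails for curves, although the standing hypothesis of
\cite[Section 5.2]{GHHZ} allows them. A family of genus one curves with special
fibre of Kodaira type $\mathrm{I}_2$ is a good minimal model, but the general
fibre of $I^2_{X/C}$ is then a ruled surface.
\end{remark}


\section{Computing the dual complex}\label{sec:dual}

\subsection{Existence of the dual complex}

Following \cite[Definition 8]{dFKX}, a reduced divisor has a dual complex if
its components are normal, and if every connected component of an intersection
of $k$ of them is irreducible of codimension $k$ in the ambient variety. These
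connected components are the $(k-1)$-simplices, and the faces are given by
reverse inclusion.

\begin{lemma}\label{lem:strata}
The divisor $(\IXC)_0$ has a dual complex. Its simplices are the pairs
$(A,\Sigma)$, where $\varnothing\neq A\subset[n+1]$ and
$\Sigma\in\pi_0(\cH_A)$. The vertices of $(A,\Sigma)$ are indexed by $A$, and
the face spanned by $A'\subset A$ is given by the natural map
$\pi_0(\cH_A)\to\pi_0(\cH_{A'})$.
\end{lemma}

\begin{proof}
As $\varphi$ is smooth, $\cH_A$ is smooth of codimension $|A|$ in $\cH$. The
components of the divisor $\{t=0\}\subset\cH$ are thus the connected components
of the various $\cH_{\{a\}}$. If $k$ of them meet, then their indices $a$ are
distinct and form a set $A$, and their intersection is open and closed in
$\cH_A$. So the lemma holds with $\cH$ in place of $\IXC$.

Each $\Sigma$ is invariant, since $G$ is connected. The fibres of $\pi$ are
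orbits, all of dimension $n$. Hence $\pi$ induces a bijection from the
invariant closed subsets of $\cH$ to the closed subsets of $\IXC$, preserving
unions, intersections and codimensions. Finally $\pi(\Sigma)=\Sigma/G$ is
irreducible and normal, because $\Sigma$ is.
\end{proof}

We order the vertices of each simplex by decreasing $a\in A$.

\subsection{The strata of the degenerate fibre}

Let $\fS_A\subset\fS_n$ be the group of permutations which preserve each
$A$-block. We call the elements of
$$ \cT_A=\Big(\prod_{j=1}^n\pi_0(F^j_A)\Big)\Big/\,\fS_A $$
\emph{$A$-types}. Thus an $A$-type is a sequence $(c_1,\dots,c_n)$ of cells of
$\Gamma$, consisting of source vertices, then edges, then target vertices, up
to permutations within the blocks. For $\varnothing\neq A'\subset A$ we have
$F^j_A\subset F^j_{A'}$ and $\fS_A\subset\fS_{A'}$, and hence a map
$\cT_A\to\cT_{A'}$.

Let $[Z]\in\cH_A$ and number its points as in \eqref{eq:numbering}. By Lemma
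\ref{lem:Sj}(i), the point $g(z_j)$ lies in a connected component $c_j$ of
$F^j_A$. We call the class of $(c_1,\dots,c_n)$ the \emph{$A$-type of $Z$}.

\begin{proposition}\label{prop:types}
The $A$-type is well defined and gives a bijection $\pi_0(\cH_A)\to\cT_A$.
These bijections commute with the maps induced by inclusions $A'\subset A$.
\end{proposition}

\begin{proof}
For an $A$-block $J$ and a connected component $c$ of $F^j_A$, $j\in J$, put
$$ S(J,c)=\bigcup_{j\in J}S^j_A\cap g^{-1}(c). $$
By Lemma \ref{lem:Sj}(i) these are pairwise disjoint open subsets of $X[n]_A$,
and they cover the support of every $[Z]\in\cH_A$. The length $m(J,c)$ of
$Z\cap S(J,c)$ is the number of $j\in J$ with $c_j=c$. So the $A$-type of $Z$
is equivalent to the list of these lengths, and does not depend on the
numbering. The sets $S(J,c)$ split the universal subscheme over $\cH_A$ into
open and closed pieces, each finite and flat over $\cH_A$. Hence the $A$-type
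is locally constant.

Let $\Sigma\subset\cH_A$ be the open and closed locus with a given $A$-type.
By Corollary \ref{cor:numbering} and Lemma \ref{lem:Sj}(ii), its fibre over
$q\in U_A$ is
$$ \Sigma_q=\prod_{J,c}\Hilb^{m(J,c)}\big(S(J,c)_q\big), $$
and each $S(J,c)_q$ is smooth and irreducible of dimension $d$. So $\Sigma_q$
is non-empty and connected. Every connected component of $\Sigma$ is smooth
over the irreducible variety $C[n]_A$, and thus has dense open image. Any two
components therefore meet a common fibre $\Sigma_q$ with $q\in U_A$, and must
coincide. This proves bijectivity.

The last assertion holds because the numbering \eqref{eq:numbering} does not
refer to $A$, and so computes both the $A$-type and the $A'$-type of $Z$.
\end{proof}

\subsection{Comparison to the symmetric product}

Let $h\colon\Gamma\to[0,1]$ be the \emph{height}, which is $0$ at source
vertices, $1$ at target vertices, and affine on edges. The product $\Gamma^n$
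is a union of cubes. Cutting them along the hyperplanes $h(\xi_j)=h(\xi_k)$
gives the standard triangulation of a product \cite[Section 3.B]{Hat}, which is
the one used in \cite{GHHZ}. An open simplex is specified by the open cell of
$\Gamma$ containing each coordinate $\xi_j$, together with the equalities and
strict inequalities among the heights $h(\xi_j)$. Its vertices are ordered by
increasing total height. A permutation which preserves an open simplex fixes it
pointwise, so $\Sym^n(\Gamma)=\Gamma^n/\fS_n$ is a $\Delta$-complex whose
simplices are the orbits of simplices of $\Gamma^n$.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Number the points of $\xi_1+\dots+\xi_n\in\Sym^n(\Gamma)$ so that their heights
satisfy $h_1\leqslant\dots\leqslant h_n$. Put $h_0=0$, $h_{n+1}=1$ and
$$ \theta_i=h_i-h_{i-1}\quad(i\in[n+1]),\qquad A=\{i\mid\theta_i>0\}. $$
Then $h_j=0$ exactly when $j<\min A$, and $h_j=1$ exactly when
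$j\geqslant\max A$. So the open cell $c_j$ containing $\xi_j$ is an element of
$\pi_0(F^j_A)$. Moreover $h_j=h_k$ exactly when $j$ and $k$ lie in the same
$A$-block, so the numbering is unique up to $\fS_A$.

Conversely, take any non-empty $A$ and any $A$-type $(c_1,\dots,c_n)$. Positive
numbers $\theta_a$, $a\in A$, with sum $1$ determine a configuration: put
$\theta_i=0$ for $i\notin A$, and place $\xi_j$ on $c_j$ at height
$\theta_1+\dots+\theta_j$. Thus the open simplices of $\Sym^n(\Gamma)$
correspond to the pairs consisting of a set $A$ and an $A$-type, and the
$\theta_a$ are barycentric coordinates. The vertex $\theta_a=1$ has total
height $n+1-a$, so the vertices are ordered by decreasing $a$.

The face spanned by $A'\subset A$ is reached by letting $\theta_a$ tend to $0$
for $a\notin A'$. Then the $A$-blocks merge into $A'$-blocks. A point $\xi_j$
on an edge moves to its source if $j<\min A'$, moves to its target if
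$j\geqslant\max A'$, and otherwise stays inside the edge. The source and target
of an edge $c\subset D$ are the components of $Y^+$ and $Y^-$ containing $c$.
So this face map is $\cT_A\to\cT_{A'}$. By Lemma \ref{lem:strata} and
Proposition \ref{prop:types}, the complex $\mathcal{D}((\IXC)_0)$ has the same
simplices and the same face maps.
\end{proof}


\end{document}
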